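# A dichotomy for counting CSP over finite fields: all primes p ≥ |D|, and all conservative languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of counting CSP with weights in a finite field of characteristic $p$ in two settings: arbitrary languages on a domain of size at most $p$, and conservative languages on any domain. Every such problem is either in FP or $\#_p\mathrm P$-hard, and the criterion is decidable. This settles the conservative and three-element cases of counting CSP modulo an odd prime, both left open by Bulatov and Kazeminia. It also classifies every relational language modulo every prime at least its domain size. The main step shows that, unless a non-rectangular binary relation is definable, every definable matrix consists of rescaled character tables of Abelian groups.

## 1. Introduction

Let $K$ be a field with $q$ elements and characteristic $p$, and let $D$ be a finite set. A *language* $\Gamma$ is a finite set of functions $D^k\to K$ of various arities. An instance of $\#\mathrm{CSP}(\Gamma)$ consists of a set $V$ of variables and a list of constraints $(f;v_1,\dots,v_k)$ with $f\in\Gamma$. The task is to compute
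$$Z=\sum_{\sigma:V\to D}\ \prod_{(f;v_1,\dots,v_k)}f(\sigma(v_1),\dots,\sigma(v_k))\in K.$$
We identify a relation with its indicator function. For a relational language over $\mathbb F_p$, the task is to count solutions modulo $p$.

A problem is *$\#_p\mathrm P$-hard* if counting the satisfying assignments of a 3-CNF formula modulo $p$ reduces to it by a polynomial-time Turing reduction. A $\#_p\mathrm P$ oracle always suffices to compute $Z$, by counting the assignments of each weight.

### Previous results

In characteristic zero the classification is complete. Bulatov [2] and Dyer and Richerby [10] treated relations, and Cai and Chen [7] treated complex weights. Liu and Meng [16] recently proved that the Cai–Chen criterion is decidable. In positive characteristic the best results are the following.

* The case $|D|=2$ was classified by Faben [11] for relations, and by Guo, Huang, Lu and Xia [14] for integer weights.
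* Bulatov and Kazeminia [5] classified the case of one unweighted undirected graph, proving a conjecture of Faben and Jerrum [12].
* Kazeminia and Bulatov [15] gave an algorithm for $p=2$ under a Mal'tsev condition. They note that it does not extend to larger primes.
* For conservative and three-element relational languages, Bulatov and Kazeminia [6] proved hardness when the Mal'tsev condition fails (after a domain reduction in the three-element case). This gives dichotomies for $p=2$.

For odd $p$, both classifications in [6] are incomplete. The obstacle identified there is the complexity of partition functions over finite fields, which is described as wide open.

### New results

A *gadget* is an instance with a list of $n$ output variables, repetitions allowed. Its value at $x\in D^n$ is the total weight of the assignments that give the outputs the values $x$. A function is *definable* if it is a scalar multiple of a gadget function. For relational languages over $\mathbb F_p$, the definable relations are the "$p$-mpp-definable" relations of [6].

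A relation $R\subseteq X\times Y$ is *rectangular* if any two of its rows $R_x=\{y:(x,y)\in R\}$ are equal or disjoint. Call $\Gamma$ **rectangular** if every definable relation $R\subseteq D\times D$ is rectangular. Call $\Gamma$ **tame** if both of the following hold.

* **(T1)** Every singleton $\{a\}\subseteq D$ is definable.
* **(T2)** For any pairwise disjoint nonempty sets $S_1,\dots,S_k\subseteq D$, some definable $w:D\to K$ has nonzero sum on every $S_i$.

**Theorem 1.** *Let $\Gamma$ be tame. If $\Gamma$ is rectangular, then $\#\mathrm{CSP}(\Gamma)$ is in FP. Otherwise it is $\#_p\mathrm P$-hard. Rectangularity is decidable from $K$ and $\Gamma$.*

Write $\Gamma^c$ for $\Gamma$ together with all singletons. An *automorphism* of $\Gamma$ is a permutation of $D$ preserving every function in $\Gamma$. The language is *conservative* if every subset of $D$ is definable.

**Theorem 2.** *The problem $\#\mathrm{CSP}(\Gamma)$ is in FP or $\#_p\mathrm P$-hard in each of the following cases.*

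1. *$|D|\le p$. The problem is in FP if $\Gamma$ has an automorphism of order $p$ or $\Gamma^c$ is rectangular. Otherwise it is hard.*
2. *$\Gamma$ is conservative, with $p$ and $D$ arbitrary. The problem is in FP if $\Gamma$ is rectangular. Otherwise it is hard.*
3. *Some definable unary function has nonzero sum on every nonempty subset of $D$. The problem is in FP if $\Gamma^c$ is rectangular. Otherwise it is hard.*

Part 2 completes the conservative classification of [6] and extends it to weights in any finite field. Part 1 covers three-element domains for every odd prime, so it also completes the three-element classification. It further covers the partition function, on directed multigraphs, of every matrix over $K$ of order at most $p$.

The algorithm rests on a structure theorem. A *Mal'tsev operation* is a map $m:D^3\to D$ with $m(a,b,b)=m(b,b,a)=a$. It acts on tuples coordinatewise.

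**Theorem 3.** *Let $\Gamma$ be tame and rectangular. Some Mal'tsev operation $m$ preserves all definable relations. The support of every definable $F:D^n\times D^k\to K$ is a union of blocks $X\times Y$ with disjoint row sets and disjoint column sets. On each block,*
$$F(x,y)=\alpha(x)\,\gamma(y)\,\chi_y(\varphi(x)).$$
*Here $\alpha$ and $\gamma$ are nowhere zero, and $G$ is a finite Abelian group of exponent dividing $q-1$. The maps $\varphi:X\to G$ and $y\mapsto\chi_y\in\operatorname{Hom}(G,K^*)$ are onto, and*
$$\varphi(m(x,x',x''))=\varphi(x)-\varphi(x')+\varphi(x'').\tag{1}$$

We also show that exact counting and counting modulo a large prime have the same tractability boundary. *Strong balance*, recalled in Section 7, is the Dyer–Richerby criterion for exact counting to be in FP.

**Theorem 4.** *Let $\Gamma$ be a finite set of relations. If $\Gamma$ is strongly balanced, counting solutions modulo $p$ is in FP for every prime $p$. Otherwise it is $\#_p\mathrm P$-hard for all but finitely many $p$.*

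We do not classify all languages with $|D|>p$. That problem remains open.

### Method

We adapt the key idea of Dyer, Goldberg and Jerrum [9]. They use a Gram matrix to detect proportional rows and factor out rank-one weights. A Mal'tsev operation then forces an Abelian group structure on what remains.

Their detection step uses Cauchy–Schwarz. In [7, 16] the corresponding step uses block orthogonality. Neither is available over a finite field (see Example 2). We instead show that if proportionality could not be detected, there would be an *invertible* Gram-type matrix on a nontrivial section of the group generated by the rows. An invertible matrix over $K$ has finite order, so a path of copies of it tests equality on that section, which gives a contradiction.

## 2. Definability and constants

Definable functions are closed under products, summing out variables, and permuting, identifying or adding variables. Equality is definable. Adding finitely many definable functions to $\Gamma$ does not change the complexity, because each use can be replaced by a gadget.

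If $F$ is definable, so is the indicator $F^{q-1}$ of its support. So is $F^\dagger=F^{2q-3}$, which equals $1/F$ on the support and $0$ elsewhere. Under (T1), we may also fix any argument of a definable function to a constant.

The following lemma is known for relations [5, 15].

**Lemma 5.** *If $\Gamma$ has no automorphism of order $p$, then $\#\mathrm{CSP}(\Gamma^c)$ reduces to $\#\mathrm{CSP}(\Gamma)$.*

*Proof.* If some variable is constrained to two different singletons, the answer is $0$. Otherwise add variables $z_a$ for $a\in D$. Merge each variable constrained to $\{a\}$ with $z_a$, and delete the singleton constraints. This gives a $\Gamma$-gadget $F$ on $D^D$, and the required answer is $F(\mathrm{id})$.

The indicator of $\operatorname{Aut}(\Gamma)\subseteq D^D$ is
$$\prod_{a\ne b}\bigl(1-[z_a=z_b]\bigr)\prod_{f\in\Gamma}\ \prod_{a_1,\dots,a_k}\Bigl(1-\bigl(f(z_{a_1},\dots,z_{a_k})-f(a_1,\dots,a_k)\bigr)^{q-1}\Bigr),$$
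where $k$ is the arity of $f$. It expands into a fixed linear combination of definable functions. A constant number of oracle calls therefore gives
$$\sum_{\pi\in\operatorname{Aut}(\Gamma)}F(\pi)=|\operatorname{Aut}(\Gamma)|\,F(\mathrm{id}).$$
By Cauchy's theorem, $p$ does not divide $|\operatorname{Aut}(\Gamma)|$. ∎

*Proof of Theorem 2 from Theorem 1.*

(1) An automorphism of order $p$ must be a single cycle through all of $D$. It then acts freely on the assignments of any nonempty instance and preserves their weights, so $Z=0$. If there is no such automorphism, Lemma 5 applies. The language $\Gamma^c$ is tame: in (T2), use a singleton when $k=1$. When $k\ge2$, use $w=1$, since $0<|S_i|<p$.

(2) Take $w$ to be the indicator of a set with exactly one element in each $S_i$.

(3) The given function is invariant under automorphisms. It would sum to zero on a $p$-cycle of an automorphism, so Lemma 5 applies. The same function witnesses (T2) for $\Gamma^c$. ∎

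## 3. Hardness

The minimal-counterexample argument below follows Bulatov and Dalmau [4]. It leads to weighted bipartite independent sets, whose hardness over prime fields is known [13]. We give a direct proof for all finite fields.

**Proposition 6.** *If $\Gamma$ is tame and not rectangular, then $\#\mathrm{CSP}(\Gamma)$ is $\#_p\mathrm P$-hard.*

*Proof.* Let $R\subseteq D\times D$ be definable and not rectangular. Choose definable $U,V\subseteq D$, with $|U|+|V|$ minimal, such that $R\cap(U\times V)$ is not rectangular. Replace $R$ by this restriction. There are $a,b\in U$ and $c,d\in V$ with
$$(a,c),(a,d),(b,c)\in R,\qquad (b,d)\notin R.$$
Rows and columns of $R$ are definable. By minimality, the row of $a$ is $V$ and the column of $c$ is $U$.

Let $U_1$ index the rows that are not full, and $V_1$ the columns that are not full. Suppose $(u,v)\in R\cap(U_1\times V_1)$, and choose $u'\in U$ with $(u',v)\notin R$. Then $u,u',c,v$ witness non-rectangularity inside $U\times R_u$, contradicting minimality. Hence
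$$R=(U\times V)\setminus(U_1\times V_1).$$
The four sets $U\setminus U_1$, $U_1$, $V\setminus V_1$, $V_1$ are nonempty.

By (T2) and scaling, some definable weight on $U$ has sums $1$ and $\lambda\ne0$ on its two parts. Similarly, one on $V$ has sums $1$ and $\mu\ne0$. So for any bipartite multigraph we can evaluate
$$\sum_{x,y}\lambda^{|x|}\mu^{|y|}\prod_{uv\text{ an edge}}T(x_u,y_v),\qquad T=\begin{pmatrix}1&1\\1&0\end{pmatrix},$$
where $x$ and $y$ are Boolean assignments to the left and right vertices.

Put $\Lambda=\operatorname{diag}(1,\lambda)$ and $\Lambda'=\operatorname{diag}(1,\mu)$. Choose $j\geq 1$ with $(T\Lambda'T\Lambda)^j=I$. A new cycle of length $2j$ through a left vertex contributes the diagonal of $(T\Lambda'T\Lambda)^j\Lambda^{-1}=\Lambda^{-1}$. This cancels the weight of that vertex. The same construction works on the right, so we may assume $\lambda=\mu=1$.

As $T$ has finite order, a path of suitable odd length now realises
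$$T^{-1}=\begin{pmatrix}0&1\\1&-1\end{pmatrix}$$
between opposite sides. Taking $q-1$ parallel copies gives the relation $x\vee y$. A pendant chain of three copies gives the unary weight $T^{-3}(1,1)^{\mathsf T}=(1,-1)^{\mathsf T}$. On left variables we can therefore realise
$$\sum_y(-1)^y\prod_iT(x_i,y)=1-\prod_i(1-x_i),\qquad \sum_y(-1)^y\prod_i(x_i\vee y)=\prod_ix_i-1.$$
These are OR and, up to sign, NAND.

Given a 3-CNF formula, use one left variable for each literal. Impose OR and NAND on each complementary pair, and OR on each clause. Up to a known sign, the result is the number of satisfying assignments modulo $p$. ∎

## 4. Projections and a Mal'tsev operation

In Sections 4–6, $\Gamma$ is tame and rectangular. Sums can cancel, so we must first prove that projections of definable relations are definable.

**Lemma 7.** *Let $\tau$ be any nonconstant map on a definable set $X\subseteq D^n$. There are a definable $X'\subseteq X$ and an index $i$ such that $\tau|_{X'}$ is nonconstant and depends only on $x_i$.*

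*Proof.* Take the largest $i$ for which two tuples of $X$ agree in their first $i-1$ coordinates but have different values of $\tau$. Let $X'$ consist of the tuples of $X$ with that prefix. ∎

**Lemma 8.**

1. *Every definable relation $R\subseteq D^n\times D^k$ is rectangular.*
2. *Projections of definable relations are definable.*
3. *Let $\tau$ be any nonconstant map on a definable set $X\subseteq D^n$. Some definable function, vanishing outside $X$, has nonzero sum on at least two fibres of $\tau$.*

*Proof.* We prove two statements by induction on $n$.

* $(A_n)$ Every definable $R\subseteq D^n\times D$ is rectangular.
* $(B_n)$ For every definable $X\subseteq D^n$ and index $i$, some definable $\mu$ vanishing outside $X$ satisfies $\sum_{x:x_i=u}\mu(x)=1$ for all $u\in\operatorname{pr}_iX$.

For $(B_1)$, take the indicator of $X$.

*$(B_n)$ implies $(A_n)$.* More generally, let $R\subseteq D^n\times D^k$ be definable, and suppose two different rows contain $c$. Apply Lemma 7 to the map $x\mapsto R_x$ on $\{x:c\in R_x\}$, obtaining $X'$ and $i$. Take $\mu$ from $(B_n)$ for $X'$ and $i$. Then
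$$R'(u,y)=\sum_{x:x_i=u}\mu(x)R(x,y)\tag{2}$$
is a definable relation on $D\times D^k$. Its nonempty rows are the $R_x$ with $x\in X'$. These all contain $c$ and are not all equal, so $R'$ is not rectangular. For $k=1$ this contradicts the hypothesis on $\Gamma$.

*$(A_n)$ and $(B_n)$ imply $(B_{n+1})$.* Let $R\subseteq D^n\times D$ be definable. Its distinct nonempty rows are disjoint, so (T2) gives a $w$ with nonzero sum on each. Put
$$S(x)=\sum_yR(x,y)w(y),\qquad \kappa(x,y)=R(x,y)w(y)S^\dagger(x).$$
Then $\sum_y\kappa(x,y)$ is the indicator of the projection of $R$ to $D^n$. That projection is therefore definable. After permuting coordinates, we may assume that the index $i$ in $(B_{n+1})$ is at most $n$. Take $\mu'$ from $(B_n)$ for the projection, and use $\mu'(x)\kappa(x,y)$.

This completes the induction and proves part 2. For part 1, a non-rectangular $R$ would give the non-rectangular relation (2), whose transpose contradicts $(A_k)$.

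For part 3, take $X'$ and $i$ from Lemma 7, and $\mu$ from $(B_n)$ for $X'$ and $i$. The map $\tau$ partitions $\operatorname{pr}_iX'$ into at least two sets. Take $w$ from (T2) for this partition, and use $\mu(x)w(x_i)$. ∎

The standard construction of a Mal'tsev operation (see [10]) now applies.

**Lemma 9.** *Some Mal'tsev operation $m$ preserves every definable relation.*

*Proof.* Regard a ternary operation $f$ as a tuple in $D^{D^3}$. For a definable relation $Q$, the condition "$f$ preserves $Q$" is a finite conjunction of $Q$-constraints. Since $D^{D^3}$ is finite, the set of operations preserving all definable relations is itself definable.

By Lemma 8, its image under
$$f\mapsto\bigl((f(a,b,b))_{a,b},\ (f(a,a,b))_{a,b}\bigr)$$
is definable and rectangular. Write $\mathbf a=(a)_{a,b}$ and $\mathbf b=(b)_{a,b}$. The three projection operations give $(\mathbf a,\mathbf a)$, $(\mathbf b,\mathbf a)$ and $(\mathbf b,\mathbf b)$. The image therefore contains $(\mathbf a,\mathbf b)$, and any preimage of this pair is a Mal'tsev operation. ∎

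## 5. The Abelian group

We now prove Theorem 3. Let $F:D^n\times D^k\to K$ be definable. By Lemma 8, its support is a union of blocks as stated. Fix a block $X\times Y$ and elements $a\in X$, $c\in Y$. The sets $X$ and $Y$ are definable, and so is
$$A(x,y)=F(x,y)\,F(a,c)\,F^\dagger(x,c)\,F^\dagger(a,y).$$
The support of $A$ is $X\times Y$.

For $x\in X$, let $\varphi(x)\in(K^*)^Y$ be the row of $A$ at $x$. Let $G$ be the subgroup generated by these rows, **written additively**. Let $\chi_y:G\to K^*$ be evaluation at $y$. Then $\varphi(a)=0$, the character $\chi_c$ is trivial, and the $\chi_y$ separate the points of $G$.

**Proposition 10.** *The following relation is definable:*
$$Q=\{(x_1,x_2,x_3,x_4)\in X^4:\ \varphi(x_1)+\varphi(x_2)=\varphi(x_3)+\varphi(x_4)\}.$$

The proof occupies Sections 5.1–5.4. We repeatedly use the linear independence of distinct characters.

### 5.1 Gadgets on $G$

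Define $\Phi_t:X^t\to G$ by $\Phi_t(x_1,\dots,x_t)=\sum_j\varphi(x_j)$. Since $\varphi(a)=0$ and $G$ is finite, $\Phi_t$ is onto for all large $t$.

Call $h:G^r\to K$ *realisable* if, for every $t\ge1$, the function
$$(\mathbf x_1,\dots,\mathbf x_r)\mapsto h(\Phi_t(\mathbf x_1),\dots,\Phi_t(\mathbf x_r))$$
on $(X^t)^r$, extended by zero, is definable. Call $s:G\to K$ *admissible* if $\sum_{u}s(u)h(g_1,\dots,g_r,u)$ is realisable whenever $h$ is. These notions have three closure properties.

**(R1)** Constants are realisable. Realisable functions are closed under products, and under substituting for their arguments expressions $g_0+\sum_jn_jg_j$ with fixed $g_0\in G$ and $n_j\in\mathbb Z$.

For substitution, take the $n_j$ nonnegative and repeat variables. Represent $g_0$ by a fixed tuple over $X$, and pad tuples to equal length with copies of $a$. Finally, constrain every variable to $X$.

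**(R2)** If $w$ is definable and vanishes outside $Y$, then $\sum_yw(y)\chi_y$ is realisable. The required function is $\sum_yw(y)\prod_jA(x_j,y)$.

**(R3)** If $w$ is definable and vanishes outside $X^t$, then $s(u)=\sum_{\Phi_t(\mathbf x)=u}w(\mathbf x)$ is admissible. The convolution of two admissible functions is admissible. The product of an admissible function and a unary realisable function is admissible.

For the first assertion, sum over $\mathbf x$ with weight $w$, padding with $a$ as needed. For convolution, substitute $u+u'$ and sum twice. For products, absorb the realisable factor into $h$.

### 5.2 A minimal support

Choose a nonempty set $N\subseteq G$ of minimum size that is the support of a unary realisable function. After translating, we may assume $0\in N$.

For $g\in N$, the set $N\cap(N-g)$ is also such a support, and it contains $0$. It therefore equals $N$. So $N$ is closed under addition and is a subgroup. Minimality also gives:

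> $(*)$ Every unary realisable function is either identically zero on $N$ or nowhere zero on $N$.

The indicator of $N$ is realisable. If $N=\{0\}$, substituting $g_1+g_2-g_3-g_4$ into it proves Proposition 10. **We assume $N\neq\{0\}$ and derive a contradiction.**

Call a function on $N^r$ realisable if its extension by zero is realisable. Let $\mathcal M$ be the set of realisable functions $N\to K^*$. It is a finite Abelian group under multiplication, and $N$ acts on it by translation. Call a function *affine* if it is a scalar multiple of a character. We need two facts.

**(a)** *The group $\mathcal M$ contains a non-affine function.*

The map $y\mapsto\chi_y|_N$ is nonconstant on $Y$. By Lemma 8(3) and (R2), some realisable function on $N$ is a combination of characters with at least two nonzero coefficients. It is nonzero and non-affine, and it belongs to $\mathcal M$ by $(*)$.

**(b)** *For every proper subgroup $N_0<N$, there is an admissible $s$, supported in $N$, whose sums over the cosets of $N_0$ form a function $\bar s:N/N_0\to K$ that is nonzero at two or more points.*

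Choose $t$ with $\Phi_t$ onto. Apply Lemma 8(3) to the map $\Phi_t\bmod N_0$ on the definable set $\Phi_t^{-1}(N)$, and then use (R3).

### 5.3 Iterated differences become trivial

For $u\in N$ and $h\in\mathcal M$, put $\Delta_uh(g)=h(g+u)/h(g)$.

**Claim 1.** *For some $d$, we have $\Delta_{u_1}\cdots\Delta_{u_d}h=1$ for all $h\in\mathcal M$ and all $u_1,\dots,u_d\in N$.*

The proof uses the fact that two coprime moduli together can express arbitrary functions, an idea familiar from programs over non-nilpotent groups [1].

*Proof.* Write $\mathcal M$ as the product of its primary parts $\mathcal M_\ell$. Each prime $\ell$ involved divides $q-1$, so $\ell\ne p$.

It suffices to show that every $u\in N$ of order prime to $\ell$ acts trivially on $\mathcal M_\ell$. For then $N$ acts on $\mathcal M_\ell$ through an $\ell$-group. The corresponding semidirect product is an $\ell$-group, hence nilpotent, and iterated differences are iterated commutators in it.

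Suppose instead that $u$ has order $\nu$ prime to $\ell$, and that $\Delta_uh\ne1$ for some $h\in\mathcal M_\ell$. Some power of $\Delta_uh$ has order $\ell$. Write this power as $\zeta^f$, where $\zeta\in K^*$ has order $\ell$ and $f:N\to\mathbb F_\ell$ is nonzero. Telescoping gives
$$\sum_{j=0}^{\nu-1}f(g+ju)=0\qquad(g\in N).\tag{3}$$

Let $L$ be an algebraic closure of $\mathbb F_\ell$. Translations commute, so they have a common eigenvector in the $L$-span of the translates of $f$. After scaling, this eigenvector is a character $\psi:N\to L^*$. It satisfies (3), and $\nu\ne0$ in $L$, so $\psi$ is nontrivial. Put $N_0=\ker\psi$ and $C=N/N_0$. The group $C$ is nontrivial and cyclic.

*Every function $C^r\to\langle\zeta\rangle$, pulled back to $N^r$, is realisable.* To see this, let $\mathcal V$ be the $\mathbb F_\ell$-space of functions $f':N^r\to\mathbb F_\ell$ for which $\zeta^{f'}$ is realisable. By (R1), it contains $f(g_0+\sum n_jg_j)$ for all $g_0\in N$ and all integers $n_j$. Its $L$-span therefore contains all the functions $\psi(\sum n_jg_j)$. These are $|C|^r$ distinct characters of $C^r$, so they span all functions $C^r\to L$. Finally, an $\mathbb F_\ell$-valued function in the $L$-span of $\mathcal V$ lies in $\mathcal V$: apply an $\mathbb F_\ell$-linear projection $L\to\mathbb F_\ell$ to the coefficients.

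We use this freedom to make a sum vanish. Take $s$ from (b) for $N_0$, put $r=q+p\ell$, and define
$$W(z)=\prod_{i=1}^r\bar s(z_i)\qquad(z\in C^r).$$
Every nonzero value of $W$ is attained at a nonconstant tuple. Indeed, in a constant tuple we can replace $q-1$ entries by one other point of the support of $\bar s$ without changing $W$. Permuting coordinates now shows that each nonzero value of $W$ is attained at least $r\geq p\ell$ times.

As $p$ and $\ell$ are coprime, each of these level sets can be partitioned into sets of size $p$ and sets of size $\ell$. Define $f_1:C^r\to\mathbb F_\ell$ to take every value once on each set of size $\ell$, and to be zero elsewhere. Each set contributes zero to the following sum, so
$$\sum_zW(z)\zeta^{f_1(z)}=0.$$
Changing $f_1$ at one point of the support of $W$ gives a function $f_0$ for which the sum is nonzero.

On $C\times C^r$, put $f^*(g,z)=f_0(z)$ if $g=0$, and $f^*(g,z)=f_1(z)$ otherwise. The pullback of $\zeta^{f^*}$ is realisable. Sum each of its last $r$ arguments against $s$. The result is a realisable function with support exactly $N_0$, contradicting $(*)$. ∎

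### 5.4 An invertible matrix

For $h\in\mathcal M$, define the realisable symmetric function
$$\beta_h(g,u)=\frac{h(g+u)\,h(0)}{h(g)\,h(u)}\qquad(g,u\in N).$$
A *bicharacter* is a function $N\times N\to K^*$ that is a character in each argument.

**Claim 2.** *Let $\mathcal M'\le\mathcal M$ be a translation-invariant subgroup containing a non-affine function. Then $\beta_h$ is a nontrivial bicharacter for some $h\in\mathcal M'$.*

*Proof.* A function in $\mathcal M$ is affine exactly when all its second differences are $1$. Take a non-affine $e\in\mathcal M'$. By Claim 1, there is a largest $d\ge2$ for which some $d$-fold difference of $e$ is not $1$. Hence some $(d-2)$-fold difference $h$ of $e$ is non-affine and has all third differences equal to $1$.

Every $\Delta_uh$ is affine, so $\beta_h(g,u)=\Delta_uh(g)/\Delta_uh(0)$ is a character in $g$. By symmetry, $\beta_h$ is a bicharacter. It is nontrivial because $h$ is non-affine. ∎

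By (a) and Claim 2, there is a nontrivial symmetric realisable bicharacter on $N$. Choose one, $\beta$, whose radical
$$N_0=\{g:\beta(g,u)=1\text{ for all }u\in N\}$$
is as large as possible. Then $B=N/N_0$ is nontrivial. The functions $\beta(\cdot,u)$, for $u\in B$, are $|B|$ distinct characters of $B$, and hence are all its characters.

For an admissible $s$ supported in $N$, define the realisable function
$$\hat s(g)=\sum_{u\in N}s(u)\beta(g,u)=\sum_{u\in B}\bar s(u)\beta(g,u).$$
Let $\mathcal M'$ be the set of nonzero functions of this form. It has the following properties.

* It is contained in $\mathcal M$, by $(*)$.
* It contains a non-affine function, by (b).
* It is closed under products, which correspond to convolutions. Being finite, it is a subgroup.
* It is translation-invariant, since translating $\hat s$ by $v$ corresponds to multiplying $s$ by $\beta(v,\cdot)$.

By Claim 2, some $h=\hat s\in\mathcal M'$ has a nontrivial bicharacter $\beta_h$. As $h$ is constant on cosets of $N_0$, the radical of $\beta_h$ contains $N_0$. By maximality it equals $N_0$. So the functions $\beta_h(\cdot,v)$ also run through all characters of $B$.

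Now consider the identity
$$h(g+v)=\frac{h(v)}{h(0)}\,\beta_h(g,v)\,h(g).$$
Translation does not change which characters occur in $h$ with nonzero coefficient. By the identity, this nonempty set of characters is invariant under multiplication by every character of $B$. So every character occurs. In other words, $\bar s$ is nowhere zero on $B$.

The matrices $P=(\beta(g,u))_{g,u\in B}$ and $S=\operatorname{diag}(\bar s)$ are thus both invertible. Since $K$ is finite, $(PS)^j=I$ for some $j\ge1$, and so
$$(PS)^{j-1}P=S^{-1}.$$
The left side, viewed on $N\times N$, is realisable. It is a chain of $j$ copies of $\beta$, with each inner argument summed against $s$. Fixing its second argument to $0$ gives a realisable function with support exactly $N_0$. This contradicts $(*)$.

Hence $N=\{0\}$, and Proposition 10 is proved. ∎

### 5.5 Proof of Theorem 3

By Lemma 9 and Proposition 10, $m$ preserves $Q$. As in [9], we apply $m$ to the columns of a table whose rows lie in $Q$:
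$$\begin{array}{cccc}
x&x'&x&x'\\
x'&x'&x'&x'\\
x''&x'&x'&x''\\\hline
m(x,x',x'')&x'&x&x''
\end{array}$$
The bottom row lies in $Q$, which is equation (1).

Since $0\in\varphi(X)$, equation (1) shows that $\varphi(X)$ is a subgroup. It therefore equals $G$. The same argument for the transpose of $F$ shows that the $\chi_y$ form a subgroup of $\operatorname{Hom}(G,K^*)$. They separate the points of $G$, so they form the whole dual group. Finally, take $\alpha(x)=F(x,c)$ and $\gamma(y)=F(a,y)/F(a,c)$. ∎

## 6. The algorithm

We eliminate variables one at a time, following the scheme of Cai and Chen [7]. Equation (1) supplies the data structure needed at each step.

### Frames

Let $m$ be a Mal'tsev operation on a fixed finite set $E$. The *signature* of $R\subseteq E^n$ is the set of triples $(i,a,b)$ for which some $x,x'\in R$ agree before position $i$ and have $x_i=a$ and $x'_i=b$. We allow $a=b$.

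A *frame* of an $m$-closed relation $R$ is a subset with the same signature whose size is at most twice that of the signature. Any subset with the right signature can be pruned to a frame. We use the following result of Bulatov and Dalmau [3], who call frames compact representations.

> A frame generates $R$ under $m$. Given a frame of $R$ and an $m$-closed constraint of bounded arity, a frame of their conjunction can be computed in polynomial time.

Equality and singletons are $m$-closed. So we can fix coordinates, equate coordinates and test membership. Three further operations take polynomial time.

* *Projection to a prefix.* Project the frame.
* *Product.* For nonempty frames $\mathcal F$ and $\mathcal F'$, choose $x\in\mathcal F$ and $x'\in\mathcal F'$. Use $(\mathcal F\times\{x'\})\cup(\{x\}\times\mathcal F')$.
* *Union of boundedly many $m$-closed relations $R_j$, provided the union is $m$-closed.* For each $j,j',i,a,b$, start with $R_j\times R_{j'}$. Equate the two prefixes of length $i-1$, and fix the two $i$th coordinates to $a$ and $b$. If the result is nonempty, keep both halves of one of its tuples. The kept tuples witness the whole signature of the union.

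We take $E$ to be the disjoint union of $D$ and the group $(K^*)^D$. On $D$, use the operation of Theorem 3. On the group, use $m(u,v,w)=uv^{-1}w$. On mixed triples, return $w$ if $u=v$, and $u$ otherwise. This is a Mal'tsev operation on $E$.

### Elimination

Given an instance on $n$ variables, let $F_n$ be the product of its constraints, and put
$$F_{t-1}(x)=\sum_{y\in D}F_t(x,y).$$
Every $F_t$ is definable, so its support $R_t$ is $m$-closed. For $t=n,\dots,1$, we construct a frame of $R_t$ and a procedure that evaluates $F_t$.

We evaluate $F_n$ directly. The tuples differing from a fixed tuple in at most one position give a frame of $D^n$. Imposing the supports of the constraints one at a time gives a frame of $R_n$.

Suppose both objects are available for some $t\ge2$.

**Step 1: find the blocks.** For each $c\in D$, compute a frame of $X=\{x:(x,c)\in R_t\}$. If $X$ is nonempty, evaluate one of its rows of $F_t$ to find the column set $Y$ of the block. Keep one $c$ for each block. There are at most $|D|$ blocks.

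**Step 2: represent the row ratios.** For each block, define $\rho:X\to(K^*)^D$ by
$$\rho(x)_y=F_t(x,y)/F_t(x,c)\quad(y\in Y),\qquad \rho(x)_y=1\quad(y\notin Y).$$
Theorem 3 gives
$$\rho(m(x,x',x''))=\rho(x)\rho(x')^{-1}\rho(x'').$$
So the graph $H=\{(x,\rho(x)):x\in X\}\subseteq E^t$ is $m$-closed.

Use the evaluator for $F_t$ to lift the frame of $X$ to $H$. Then repeatedly apply $m$ to triples of stored tuples, keeping a result whenever its last coordinate is new. At most $q^{|D|}$ tuples are added. Since the frame generates $X$, every value in $\rho(X)$ is reached.

The signature of $H$ consists of that of $X$ and the triples $(t,g,g)$ with $g\in\rho(X)$. We have therefore obtained a frame of $H$, which we store.

**Step 3: evaluate $F_{t-1}$.** Given $x\in D^{t-1}$, fix the first $t-1$ coordinates to $x$ in each stored graph $H$. If all the results are empty, then $F_{t-1}(x)=0$. Otherwise we learn the block of $x$ and the value $\rho(x)$, and we return
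$$F_{t-1}(x)=F_t(x,c)\sum_{y\in Y}\rho(x)_y.\tag{4}$$
This makes only **one** call to the evaluator for $F_t$.

**Step 4: find a frame of $R_{t-1}$.** By (4), $R_{t-1}$ is the union, over all blocks, of the fibres $\rho^{-1}(g)$ with $\sum_{y\in Y}g_y\ne0$. A frame of each fibre is obtained by fixing the last coordinate of $H$ and projecting. There are boundedly many fibres, and their union $R_{t-1}$ is $m$-closed. So the union operation applies.

All frames have $O(n)$ tuples. Each evaluator makes at most one call to the preceding evaluator, and its other work is bounded by a fixed polynomial. Thus all the evaluators run within a common polynomial bound. Each of the $n-1$ stages makes polynomially many evaluations and frame operations. Finally, $Z=\sum_{a\in D}F_1(a)$.

This proves the tractability part of Theorem 1. ∎

## 7. Decidability, large primes and examples

### Decidability

We bound the size of a witness by Lovász's method of grouping maps by their kernels, which is also used in [10].

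The language $\Gamma$ is not rectangular exactly when some binary gadget function $F$ and some $a,b,c,d\in D$ satisfy
$$\Theta(F):=F(a,c)F(a,d)F(b,c)\bigl(1-F(b,d)^{q-1}\bigr)\ne0.$$
Fix such a gadget, with variable set $V$. For a partition $\theta$ of $V$, let $F_\theta$ be the gadget function obtained by merging each class into one variable.

A product of $k$ values of $F$ is a weighted sum over maps $V\to D^k$. The corresponding product for $F_\theta$ is the same sum restricted to maps that are constant on the classes of $\theta$. The two terms of $\Theta$ have $k=3$ and $k=q+2$. Grouping maps by their kernels gives
$$\Theta(F_\theta)=\sum_{\theta'\text{ equal to or coarser than }\theta}u(\theta'),$$
where $u(\theta')$ does not depend on $\theta$ and is zero if $\theta'$ has more than $|D|^{q+2}$ classes.

Since $\Theta(F)\ne0$, some $u(\theta)$ is nonzero. For a coarsest such $\theta$, we have $\Theta(F_\theta)=u(\theta)\ne0$. So there is a witness with at most $|D|^{q+2}$ variables. As $f^q=f$, no constraint need occur more than $q-1$ times. A finite search therefore decides rectangularity. With Proposition 6 and Section 6, this completes the proof of Theorem 1. ∎

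### Proof of Theorem 4

A relational language is *strongly balanced* if the following holds for every relation $R(x,y,z)$ defined from it using equality, conjunction and existential quantification, where $x,y,z$ are tuples. The integer matrix
$$M(x,y)=|\{z:R(x,y,z)\}|$$
is block diagonal with rank-one blocks, after permuting rows and columns and deleting zero ones. Dyer and Richerby [10] prove that exact counting is in FP for strongly balanced languages and is $\#\mathrm P$-complete for all others. This gives the first assertion.

For the second, we use a consequence of Theorem 3. Within a block, a cross-ratio
$$\frac{F(x,y)F(x',y')}{F(x,y')F(x',y)}$$
equals $(\chi_y/\chi_{y'})(\varphi(x)-\varphi(x'))$. Its multiplicative order therefore divides $|G|$, which is the number of rows of the block up to proportionality.

Suppose $\Gamma$ is not strongly balanced. Fix a violating matrix $M$, with $t$ rows. Let $p$ exceed $|D|$ and every entry of $M$. A single quantified variable has at most $|D|<p$ witnesses. So existential quantifiers can be implemented one at a time, by summing and taking supports. Hence $M\bmod p$ is definable, and it has the same support as $M$.

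If this support is not rectangular, then $\Gamma^c$ is not rectangular, by Lemma 8. Otherwise some block of $M$ has a positive rational cross-ratio $\xi\ne1$, chosen independently of $p$. If $\Gamma^c$ is rectangular over $\mathbb F_p$, then $\xi^{t!}\equiv1\pmod p$. Only finitely many primes divide the numerator of the nonzero rational $\xi^{t!}-1$. Theorem 2(1) gives hardness for all the remaining large primes. ∎

### Examples

**Example 1: exceptional primes occur.** Let $D=\{0,1,2\}$, and let $R$ consist of the triples with an even number of nonzero entries. The matrix $\sum_zR(x,y,z)$ is positive, has two distinct rows, and has a cross-ratio equal to $4$. Exact counting is therefore $\#\mathrm P$-complete. Counting modulo any prime $p\ge7$ is hard, since $4^2\not\equiv1\pmod p$.

However, the number of solutions is $\sum_{v\in\mathcal C}2^{|v|}$ for a binary linear code $\mathcal C$. Modulo $5$, this is the image of $\sum_{v\in\mathcal C}i^{|v|}\in\mathbb Z[i]$ under $i\mapsto2$. That sum is computable in polynomial time [8].

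**Example 2: orthogonality is not necessary.** Let $K=\mathbb F_7$ and $|D|=5$. Let $t:D\to\mathbb Z_3$ have fibres of sizes $1,2,2$ over $0,1,2$, and put $F(x,y)=2^{t(x)t(y)}$. The fibre over $j$ has size congruent to $2^{j^2}$. Thus every partition function of $F$ is a quadratic Gauss sum over $\mathbb Z_3$, and can be computed by diagonalising the quadratic form.

Yet the non-proportional rows with $t(x)=1$ and $t(x')=0$ satisfy
$$\sum_yF(x,y)/F(x',y)=1+4+8\ne0\quad\text{in }K.$$
So the direct analogue of the Cai–Chen orthogonality condition fails in a tractable case.

**Example 3: the bound $|D|\le p$ is sharp for our criterion.** This is a variant of an example in [15]. Let $D=\mathbb Z_p\cup\{*\}$. Let $\Gamma$ consist of all singletons and the non-rectangular relation "$x=*$ or $y=*$". This language has no nontrivial automorphism.

Call a variable free if it has no singleton constraint. Adding $1$ to every free variable whose value lies in $\mathbb Z_p$ permutes the solutions. Modulo $p$, only the assignment giving $*$ to all free variables can contribute. The problem is therefore in FP. A classification of all languages with $|D|>p$ must use a different criterion.
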